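\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\A{\mathbb A}
\def\K{\mathcal K}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\G{\mathcal G}
\def\PP{\mathcal P}
\def\so{\mathfrak{so}}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Clusters with prescribed curvatures]{Clusters with prescribed curvatures in higher dimensional Apollonian packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baragar has defined an integral Apollonian packing of $\R^N$ for every $N$. We ask which $k$-tuples of integers occur as the curvatures of $k$ mutually tangent hyperspheres in one such packing. We show that for $3\leq k\leq N-2$, the answer is governed by congruences and by a fractal cone, the Apollonian cone of dimension $k-2$. Almost every tuple that satisfies these conditions occurs. For $k\leq N-3$, the exceptions near almost any direction lie on finitely many hyperplanes. For bounded packings, the range of $k$ is within one of the best possible.
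\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bar18, Bar19}, Baragar generalized the Apollonian circle packing to $\R^N$. His packings contain {\it clusters} of $N+2$ mutually tangent hyperspheres, and have perspectives in which every curvature is an integer. The main arithmetic question about such a packing is which integers appear. For $N=2$, almost all integers allowed by congruences appear \cite{BK14} (see also \cite{FSZ19}), though infinitely many may be missing \cite{HKRS24}. For $N=3$, only finitely many are missing \cite{Kon19}. See \cite{Dia14, Nak14} for a related sphere packing, and \cite[Conjecture 7.2]{Jon24} for a conjecture in higher dimensions. All of this concerns one curvature at a time. In this paper, we prescribe all but four or five of the curvatures in a cluster simultaneously.

Fix an integral Apollonian packing in $\R^N$. Let $\B_k\subset\Z^k$ be the set of tuples that occur as the first $k$ curvatures of an ordered cluster. Call $b\in\Z^k$ {\it admissible} if it is congruent to an element of $\B_k$ modulo every positive integer. Let $\PP_k\subset\R^k$ be the cone that defines the Apollonian packing of dimension $k-2$, written in curvature coordinates (see Section \ref{sreal}).

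\begin{theorem}\label{tmain}
Suppose $3\leq k\leq N-2$.
\begin{enumerate}[\indent (a)]
\item As $b\to\infty$ in $\B_k$, every limit point of $b/|b|$ lies in $\PP_k$.
\item Suppose $k\leq N-3$. There is an open cone $\C\subset\PP_k$, containing every interior point of $\PP_k$ whose coordinates are linearly independent over $\Q$, with the following property. In any closed cone contained in $\C\cup\{0\}$, the admissible tuples that are not in $\B_k$ lie on finitely many affine hyperplanes.
\item All but $o(T^k)$ of the admissible $b\in\PP_k$ with $|b|\leq T$ are in $\B_k$, and $\B_k$ has positive lower density in $\Z^k$.
\end{enumerate}
\end{theorem}

Let us say what this means in small dimensions. The cone $\PP_3$ is the positive octant. The cone $\PP_4$ is the convex hull of the cone over the classical Apollonian gasket. So in Baragar's packing of $\R^7$, the curvatures of four members of a cluster can be chosen nearly at will, and the real constraint on them is the circle packing. In $\R^8$ we can choose five, and the constraint is Soddy's sphere packing. The finitely many hyperplanes in (b) take the place of the finitely many exceptions in \cite{Kon19} (see Remark \ref{rhyp}).

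For a bounded packing, $\B_k$ has density zero when $k\geq N$ (see Section \ref{saside}). Thus the only larger value for which (c) could hold is $k=N-1$. That is the analog of the problem for circles, and we do not settle it. Our proof of (b) is not effective.

The symmetry group of the packing is thin, but the stabilizer of a hypersphere is arithmetic. The idea of exploiting this is Sarnak's \cite{Sar07}, and it underlies the results above. Here we use the stabilizer of an auxiliary hypersphere, chosen to suit the direction of $b$. We first solve the real and $p$-adic problems. What remains is to hit a prescribed class in each of two genera at the same time. For $k\leq N-3$ we do this with unipotent dynamics, following the method that Ellenberg and Venkatesh introduced for one genus \cite{EV08} (see also \cite{AES16} for products, and \cite{ELMW25}). For $k=N-2$ the acting group is a torus, and we use an ergodic argument on average over $b$.

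\section{Background}

\subsection{The packing}
Let $\Lambda=e_1\Z\oplus\cdots\oplus e_{N+2}\Z$, with $e_i\odot e_i=1$ and $e_i\odot e_j=-1$ for $i\neq j$. If $s(x)$ is the sum of the coordinates of $x$, then
\[
x\odot y=2\sum x_iy_i-s(x)s(y).
\]
Let $Q(x)=x\odot x$, $E=\Lambda\otimes\Q$, and $D=e_1+\cdots+e_{N+2}$. The signature is $(N+1,1)$. A vector $x$ is {\it timelike} if $Q(x)<0$ and {\it null} if $Q(x)=0$. Such a vector is {\it future} if $x\odot D<0$. The rays of future timelike vectors form a model of $\mathbb H^{N+1}$.

A {\it wall} is a hyperplane $n^\perp$ with $n\in\Lambda$ and $Q(n)=1$. The walls cut the future cone into chambers. The Apollonian cone $\K$ is the closure of the chamber that contains $D$. Its faces $n^\perp$, oriented so that $n\odot D<0$, are the hyperspheres of the packing. The $e_i$ give faces \cite[Lemma 5.1]{Bar18}.

As in \cite{Bar19}, parity keeps the hyperspheres from crossing. If $Q(n)=Q(n')=1$, then $s(n)$ and $s(n')$ are odd, so $n\odot n'$ is odd, and distinct walls do not meet in $\mathbb H^{N+1}$. Hence each wall borders exactly two chambers. Let $\Gamma$ be the group of isometries of $\Lambda$ that preserve $\K$. It follows that
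\begin{equation}\label{estab}
\parbox{0.8\textwidth}{if $u^\perp$ is a face, then every isometry of $\Lambda$ that fixes $u$ and preserves the future cone is in $\Gamma$.}
\end{equation}
By Borel's density theorem, the Lie algebra of the Zariski closure of $\Gamma$ contains $\so(e_1^\perp)$ and $\so(e_2^\perp)$. These are distinct maximal subalgebras, so the closure contains $\mathrm{SO}(E)$.

A perspective is given by a future null vector $w$, the point at infinity. The face $n^\perp$ has curvature $-n\odot w$, and at most one face has negative curvature. The packing is integral if all $e_i\odot w$ are integers, and we fix such a $w$. An ordered cluster has the same Gram matrix as $e_1,\dots,e_{N+2}$. It is therefore a basis of $\Lambda$, and is the image of the $e_i$ under an element of $\Gamma$. Thus
\[
\B_k=B(\Gamma w),\qquad\hbox{where}\qquad B(y)=(-e_1\odot y,\dots,-e_k\odot y).
\]

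\subsection{Spin groups}
We write $\A$ for the adeles, $\A_f$ for the finite adeles, and $\Lambda_p=\Lambda\otimes\Z_p$. We use strong approximation for spin groups \cite{PR94} and the following consequences of the theorems of Witt and Eichler and the computation of spinor norms \cite{OM63}.
\begin{enumerate}[\indent (S1)]
\item Over $\Q_p$, in dimension at least $4$, the spin group is transitive on the vectors of a given nonzero norm.
\item For odd $p$, the spin group of a unimodular $\Z_p$-lattice is transitive on the primitive vectors of a given norm, provided the rank is at least $5$, or the rank is at least $3$ and the norm is a unit.
\item Over $\Q$, in signature $(N,1)$ with $N\geq3$, the spin group is transitive on the future timelike vectors of a given norm.
\end{enumerate}
We also use strong approximation for Zariski dense subgroups \cite{MVW84}: The closure of $\Gamma$ in $\mathrm O(E)(\A_f)$ contains the image of an open subgroup of $\Spin(E)(\A_f)$.

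\section{The real conditions}\label{sreal}

Until Section \ref{saside}, we assume $3\leq k\leq N-2$. Let $\Lambda_k$ and $E_k$ be the spans of $e_1,\dots,e_k$ over $\Z$ and $\Q$. They have signature $(k-1,1)$. Let $\K_k$ be the Apollonian cone of $\Lambda_k$, and let $\PP_k=B(\K_k)$. Note that $B$ is bijective on $E_k$ and factors through the orthogonal projection $\pi$ onto $E_k$.

\begin{lemma}\label{lsection}
We have $\K\cap(E_k\otimes\R)=\K_k$. Interior points of $\K_k$ are interior to $\K$, and faces of $\K_k$ are faces of $\K$.
\end{lemma}

\begin{proof}
For $j>k$, we have $\pi(e_j)=D_k/(k-2)$, where $D_k=e_1+\cdots+e_k$. Thus
\[
Q(n-\pi n)=2\sum_{j>k}n_j^2+\frac2{k-2}\Big(\sum_{j>k}n_j\Big)^2 .
\]
Let $n\in\Lambda$ and $Q(n)=1$. If $n\notin\Lambda_k$, then the right side is at least $2$, so $\pi n$ is timelike. Hence $n^\perp$ misses the timelike vectors of $E_k\otimes\R$. Some of these lie on the face $e_1^\perp$, so all the future ones are on the same side of $n^\perp$ as $\K$. If $n\in\Lambda_k$, then $n\odot D=-Ns(n)$ and $n\odot D_k=-(k-2)s(n)$ have the same sign. The lemma follows.
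\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(a)]
Let $y\in\Gamma w$. Then $\pi y$ is in the closed future cone. For each face $n^\perp$ of $\K_k$, the number $-n\odot\pi y=-n\odot y$ is a curvature in the packing, so is bounded below independently of $y$. Divide by $|B(y)|$ and take a limit.
\end{proof}

For a face $u^\perp$ of $\K$ with $u\notin E_k$, define its {\it shadow} to be
\[
\C(u)=\{B(z): z\hbox{ is future timelike and }z\odot u=0\}.
\]
Since $B$ maps $u^\perp$ onto $\R^k$, this is an open cone. By Lemma \ref{lsection}, $\pi\K\subset\K_k$, so $\C(u)\subset\PP_k$. The cone $\C$ in Theorem \ref{tmain} is the union of the shadows.

\begin{lemma}\label{lshadow}
If $b$ is interior to $\PP_k$ and its coordinates are linearly independent over $\Q$, then $b\in\C$.
\end{lemma}

\begin{proof}
Write $b=B(\xi)$ with $\xi\in\K_k$. By Kronecker's theorem, there are vectors $\alpha\in e_1+e_2+e_3+8\Lambda_k$ of the form $\alpha=t\xi+\epsilon$, with $t$ arbitrarily large and $\epsilon$ arbitrarily small. Then $Q(\alpha)<0$ and $Q(\alpha)\equiv-3\pmod{16}$. So $(1-Q(\alpha))/2$ is $2$ modulo $8$, and equals $r_1^2+r_2^2+r_3^2$ for integers $r_i$ with even sum. Let $a\in\Lambda$ have the coordinates
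\[
\tfrac12(r_1+r_2+r_3,\ r_1-r_2-r_3,\ -r_1+r_2-r_3,\ -r_1-r_2+r_3)
\]
in positions $k+1,\dots,k+4$, and zeros elsewhere. Then $a\perp E_k$ and $Q(a)=1-Q(\alpha)$. Thus $n=\alpha+a$ gives a wall.

Let $\Pi$ be the real span of $\xi$ and $E_k^\perp$. The component of $n$ orthogonal to $\Pi$ is that of $\epsilon$, so has norm less than $1$. The component of $n$ in $\Pi$ therefore has positive norm, and $n^\perp$ contains a future timelike vector of $\Pi$. The segment from the interior point $\xi$ to that vector meets a face $u^\perp$ of $\K$ at some $z\in\Pi$. Now $\pi z$ is a positive multiple of $\xi$. Since $\xi$ is on no wall, $u\notin E_k$, and so $b\in\C(u)$.
\end{proof}

\section{The $p$-adic conditions}\label{slocal}

Fix a face $u^\perp$ with $u\notin E_k$. Inside $E$, let
\[
U=u^\perp,\qquad V=U\cap(E_k+\Q u),\qquad F=(E_k+\Q u)^\perp .
\]
Then $E=\Q u\perp V\perp F$ and $U=V\perp F$. The space $V$ has signature $(k-1,1)$, and $F$ is positive definite of dimension $N+1-k$. The map $B$ vanishes on $F$, is bijective on $V$, and sends the future timelike cone of $V\otimes\R$ onto $\C(u)$.

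Let $H=\Spin(U)$, let $K=\prod K_p$ be the stabilizer of $\Lambda\otimes\widehat\Z$ in $H(\A_f)$, and let $\Delta=H(\Q)\cap K$. By (\ref{estab}), $\Delta$ acts through $\Gamma$. Choose a finite set $S_0$ of primes, including $2$, so that for $p\notin S_0$ the following hold: The lattice $\Lambda_p$ is the sum of $\Z_pu$ and unimodular lattices $V_p$ and $F_p$ in $V\otimes\Q_p$ and $F\otimes\Q_p$; $B(V_p)=\Z_p^k$; and $w$ is primitive in $\Lambda_p$.

Let $\widehat\B$ be the closure of $\B_k$ in $\widehat\Z^k$, so the admissible tuples are the integer points of $\widehat\B$. Let $Q^*$ be the nondegenerate form on $\Q^k$ with $Q^*(B(\xi))=Q(\xi)$ for $\xi\in E_k$.

\begin{lemma}\label{llocal}
Let $\hat b\in\widehat\B$. If $k=N-2$, assume $Q^*(\hat b_p)\neq0$ for $p\in S_0$. Then there exist $y\in\Gamma w$ with $y\odot u\neq0$, an open neighborhood $\Omega$ of $\hat b$ in $\widehat\Z^k$, and a compact set $C=\prod C_p\subset F\otimes\A_f$ such that:
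\begin{enumerate}[\indent (i)]
\item No $C_p$ contains $0$, and $C_p$ is the set of primitive vectors of $F_p$ for $p\notin S_0$.
\item For every $b\in\Omega$, there is a $\kappa\in K$ such that $B(\kappa y)=b$ and the $F$-component of $\kappa y$ is in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\hat b=B(\hat y)$ with $\hat y$ in the closure of $\Gamma w$. By strong approximation for $\Gamma$, we stay in this closure if we replace each $\hat y_p$, $p\in S_0$, with a sufficiently close null vector.

Let $p\in S_0$. We first arrange that $\hat y_p$ has a nonzero $F$-component. Write $\hat y_p=\xi+\zeta$ with $\xi=\pi\hat y_p$. We may move $\zeta$ slightly on the quadric $Q(\zeta)=-Q(\xi)$ in $E_k^\perp\otimes\Q_p$ without changing $\hat b$. If $\zeta=0$, then $Q^*(\hat b_p)=0$, so $k\leq N-3$. Then $E_k^\perp$ has dimension at least $5$, so is isotropic over $\Q_p$, and we can move $\zeta$ away from $0$. Near a nonzero point, the quadric is a manifold of dimension at least $3$. The vectors of $E_k^\perp$ with zero $F$-component form a line, so we can move $\zeta$ off it.

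The derivative of $\kappa\mapsto\kappa\hat y_p$ at the identity of $K_p$ has image $(U\otimes\Q_p)\cap\hat y_p^\perp$. This projects onto $V\otimes\Q_p$, since any vector can be made orthogonal to $\hat y_p$ by adding a vector of $F\otimes\Q_p$. So $\kappa\mapsto B(\kappa\hat y_p)$ is a submersion at the identity. Let $C_p$ be a compact neighborhood of the $F$-component of $\hat y_p$ that omits $0$. By the implicit function theorem, there are neighborhoods $\Omega_p$ of $\hat b_p$ and $\mathcal Y_p$ of $\hat y_p$ so that (ii) holds at $p$ for all $b\in\Omega_p$ and all null $y\in\mathcal Y_p$. The null vectors that are not in $u^\perp$ are open and dense among all null vectors. So we can choose $y\in\Gamma w$ with $y\odot u\neq0$ that lies in $\mathcal Y_p$ for all $p\in S_0$.

Write $y=cu+y_0$ with $y_0\in U$, so $Q(y_0)=-c^2$. Let $p\notin S_0$. If $p$ divided $y_0$, then it would divide $c$ and hence $y$. So $y_0$ is primitive. Given any $b\in\Z_p^k$, choose $\beta\in V_p$ with $B(cu+\beta)=b$. Since $F_p$ is unimodular of rank at least $3$, it contains a hyperbolic plane, and so contains a primitive $\eta$ with $Q(\beta+\eta)=Q(y_0)$. By (S2), $\beta+\eta\in K_py_0$. Thus we may take $\Omega_p=\Z_p^k$.
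\end{proof}

Given the data in Lemma \ref{llocal}, we continue to write $y=cu+y_0$, and set $\nu=-Q(y_0)>0$. The vector $y_0$ is future timelike, so $A=U\cap y_0^\perp$ is positive definite of dimension $N$. Our two genera are those of the subgroups
\[
M=\Spin(F)\qquad\hbox{and}\qquad Y=\Spin(A)
\]
of $H$. The first preserves $B$, and the second is the stabilizer of $y_0$. Let $K_M=K\cap M(\A_f)$ and $K_Y=K\cap Y(\A_f)$. For $b\in\Z^k$, define $\beta=\beta(b)\in V$ and $d=d(b)$ by
\[
B(cu+\beta)=b,\qquad d=-\nu-Q(\beta).
\]
Then $\beta$ is an invertible affine function of $b$, and has bounded denominator. For large $b$ in a closed subcone of $\C(u)\cup\{0\}$, the vector $\beta$ is future timelike and $d\asymp|b|^2$. For $b\in\Omega$, the lemma gives
\begin{equation}\label{elocal}
\kappa y_0=\beta+\hat\eta,\qquad\kappa\in K,\quad\hat\eta\in C,\quad Q(\hat\eta)=d.
\end{equation}
To show that $b\in\B_k$, it is enough to find a vector in $\Delta y_0$ whose $V$-component is $\beta$.

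\section{The case $k\leq N-3$}

We need the following special case of the theorem of Gorodnik and Oh on adelic periods \cite[\S1.3]{GO11}, which rests on the $p$-adic form of Ratner's theorem.

\begin{theorem}[Gorodnik--Oh]\label{tGO}
Let $G$ be a simply connected semisimple $\Q$-group with $G(\R)$ compact, let $K'\subset G(\A_f)$ be a compact open subgroup, and let $a_n\in G(\A_f)$. Let $L_n\subset G$ be simply connected semisimple $\Q$-subgroups. Suppose that for some prime $p$, no $L_n$ has an anisotropic factor over $\Q_p$. Then, along a subsequence, there are a connected $\Q$-subgroup $P$, and $\delta_n\in G(\Q)$ and $\ell_n\in L_n(\A_f)$, such that $\delta_nL_n\delta_n^{-1}\subset P$ and $\delta_n\ell_na_n$ converges in $G(\A_f)$. If $P=G$, then $L_n(\A_f)a_n$ meets $G(\Q)K'$ for large $n$ in the subsequence.
\end{theorem}

To identify $P$, we use a lemma of a kind found in \cite{EV08, ELMW25}.

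\begin{lemma}\label{lLie}
Let $Z$ be a positive definite space over $\Q$, and let $\mathfrak p$ be a proper subalgebra of $\so(Z)$. There is a finite set of nonzero vectors in $Z$ such that every subspace $W$ with $\dim W\geq3$ and $\so(W)\subset\mathfrak p$ is orthogonal to one of them.
\end{lemma}

\begin{proof}
We may assume $W$ is maximal with $\so(W)\subset\mathfrak p$. We have
\[
\so(Z)=\so(W)\oplus(W\otimes W^\perp)\oplus\so(W^\perp),
\]
and $W$ is a nontrivial absolutely irreducible $\so(W)$-module. Hence $\mathfrak p=\so(W)\oplus(W\otimes Z')\oplus\mathfrak p'$ with $Z'\subset W^\perp$ and $\mathfrak p'\subset\so(W^\perp)$. If $z\in Z'$, then $\so(W+\Q z)\subset\mathfrak p$, so $Z'=0$. Thus $\so(W)$ is a semisimple ideal of the reductive algebra $\mathfrak p$. There are finitely many such ideals, so finitely many such $W$, and none of them is $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(b)]
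Suppose not. Then the closed cone contains a sequence of admissible $b_n\notin\B_k$ with only finitely many terms on each rational affine hyperplane. In particular, $|b_n|\to\infty$. We pass to subsequences freely, so may assume that $b_n/|b_n|$ converges to a point of some $\C(u)$, and that $b_n$ converges to some $\hat b\in\widehat\B$. Apply Lemma \ref{llocal} to $u$ and $\hat b$. We may assume $b_n\in\Omega$, which gives us $\beta_n$, $d_n$, $\kappa_n$, and $\hat\eta_n$ as in (\ref{elocal}), with $0<d_n\to\infty$.

{\it The two classes.} By the Hasse--Minkowski theorem, there is an $\eta_n\in F$ with $Q(\eta_n)=d_n$. Let $x_n=\beta_n+\eta_n$. By (S3), $x_n=g_ny_0$ for some $g_n\in H(\Q)$. Since $\dim F\geq4$, (S1) and (S2) give $m_n\in M(\A_f)$ with $m_n\hat\eta_n=\eta_n$. Then $m_n\kappa_ny_0=g_ny_0$. Let $G=M\times Y$ and $W_n=F\cap\eta_n^\perp$, and set
\[
a_n=(m_n,\ g_n^{-1}m_n\kappa_n)\in G(\A_f),\qquad L_n=\{(\ell,\ g_n^{-1}\ell g_n):\ell\in\Spin(W_n)\}.
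\]
Since $\Spin(W_n)$ fixes $x_n$, we have $L_n\subset G$.

Suppose $L_n(\A_f)a_n$ meets $G(\Q)(K_M\times K_Y)$. That is, suppose
\[
\ell m_n=\mu\kappa',\qquad g_n^{-1}\ell m_n\kappa_n=\sigma\kappa''
\]
with $(\mu,\sigma)\in G(\Q)$, $\kappa'\in K_M$, and $\kappa''\in K_Y$. Then $\gamma=\mu^{-1}g_n\sigma=\kappa'\kappa_n(\kappa'')^{-1}$ is in $H(\Q)\cap K=\Delta$, and $\gamma y_0=\beta_n+\mu^{-1}\eta_n$. So $b_n\in\B_k$, which is false.

Choose $p\notin S_0$ so that $F\otimes\Q_p$ contains a totally isotropic plane. (If $\dim F\geq5$, any such $p$ works. If $\dim F=4$, take one for which $\det F$ is a square.) Every $W_n\otimes\Q_p$ meets this plane nontrivially and has dimension at least $3$, so $L_n$ has no anisotropic factor over $\Q_p$. Thus Theorem \ref{tGO} applies, and by the last paragraph, $P\neq G$. Write $\delta_n=(\mu_n,\sigma_n)$, and regard $\ell_n$ as an element of $\Spin(W_n)(\A_f)$. The sequences
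\[
h_n=\mu_n\ell_nm_n\qquad\hbox{and}\qquad h_n'=\sigma_ng_n^{-1}\ell_nm_n\kappa_n
\]
converge. We get a contradiction by showing that $P=G$.

{\it The group $P$ projects onto $M$.} Otherwise, by Lemma \ref{lLie}, we may assume a fixed nonzero $z\in F$ is orthogonal to every $\mu_nW_n$. Then $z=\lambda_n\mu_n\eta_n$ for some nonzero $\lambda_n\in\Q$. Since $h_n\hat\eta_n=\mu_n\eta_n$, the vectors $\lambda_n\hat\eta_n=h_n^{-1}z$ lie in a compact subset of $F\otimes\A_f$. By Lemma \ref{llocal}(i), the $\lambda_n$ have bounded denominators. But $Q(z)=\lambda_n^2d_n$ and $d_n\to\infty$, which is impossible.

{\it The group $P$ projects onto $Y$.} Otherwise, we may assume a fixed nonzero $z\in A$ is orthogonal to every $\sigma_ng_n^{-1}W_n$. Then $z_n=g_n\sigma_n^{-1}z\in U$ is orthogonal to $W_n$ and to $x_n$. The orthogonal complement of $W_n$ in $U$ is $V\oplus\Q x_n$, so
\[
z_n=\alpha_n+\lambda_nx_n,\qquad\alpha_n\in V,\quad\lambda_n\in\Q.
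\]
Since $\ell_n$ fixes $z_n$, the vectors
\[
\kappa_n(h_n')^{-1}z=m_n^{-1}z_n=(\alpha_n+\lambda_n\beta_n)+\lambda_n\hat\eta_n
\]
lie in a compact subset of $U\otimes\A_f$. From the $F$-component, the $\lambda_n$ have bounded denominators. From the $V$-component, so do the $\alpha_n$.

The equation $z_n\odot x_n=0$ says $\alpha_n\odot\beta_n=\lambda_n\nu$. Therefore
\begin{equation}\label{eshort}
Q(z)=z_n\odot\alpha_n=Q(\alpha_n)+(\alpha_n\odot\beta_n)^2/\nu.
\end{equation}
Let $\bar\beta_n$ be the positive multiple of $\beta_n$ with norm $-1$. For large $n$, the right side of (\ref{eshort}) is at least $Q(\alpha_n)+2(\alpha_n\odot\bar\beta_n)^2$. This is a positive definite form in $\alpha_n$, uniformly in $n$ because $\bar\beta_n$ converges. So the $\alpha_n$ are bounded, and we may assume they all equal $\alpha$. Since $Q(z)>0$, Equation (\ref{eshort}) shows that $\alpha\neq0$, and that the rational number $\alpha\odot\beta_n$ takes at most two values. Thus infinitely many $b_n$ lie on one rational affine hyperplane, contrary to their choice.

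Finally, let $\mathfrak p\subset\so(F)\oplus\so(A)$ be the Lie algebra of $P$. Since $\mathfrak p$ projects onto $\so(A)$, the intersection $\mathfrak p\cap\so(A)$ is an ideal of $\so(A)$. It is nonzero because $\dim F<\dim A$. Since $\dim A=N\geq6$, the algebra $\so(A)$ is simple, so $\so(A)\subset\mathfrak p$. As $\mathfrak p$ also projects onto $\so(F)$, we get $P=G$.
\end{proof}

\begin{remark}\label{rhyp}
Here is why hyperplanes enter. If a tuple with $b_1=b_2$ occurs, then some image of $e_1-e_2$ is orthogonal to $w$. The definite lattice $(\Lambda\cap w^\perp)/(\Lambda\cap\Q w)$ must then represent $4$. Whether a definite lattice represents a small number is in general not decided by congruences.
\end{remark}

\section{The case $k=N-2$}

Now $F$ is ternary, so $\Spin(W_n)$ is a torus and Theorem \ref{tGO} does not apply. (The same difficulty arises for representations of quadratic forms in codimension two; see \cite{KWY26}.) Fix $u$, the data of Lemma \ref{llocal}, and a closed cone $\C'\subset\C(u)\cup\{0\}$. Let $S\supset S_0$ be a finite set of primes outside of which $\nu$ is a unit. Let $X$ be the set of future vectors in $U$ that lie in $Ky_0$. Call $x\in X$ {\it good} if $x\in M(\Q)\Delta y_0$. If a good vector has $V$-component $\beta(b)$, then $b\in\B_k$. We show that almost every vector is good, and that most $\beta(b)$ are the $V$-component of many vectors.

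\begin{lemma}\label{lgood}
Only $o(T^{k+1})$ vectors $x\in X$ with $|x|\leq T$ are not good.
\end{lemma}

\begin{proof}
By reduction theory \cite{PR94}, $X$ is a finite union of $\Delta$-orbits, so it is enough to consider one orbit $\Delta x_1$. Using (S3), write $x_1=gy_0=\kappa y_0$ with $g\in H(\Q)$ and $\kappa\in K$. Then $\tau=\kappa^{-1}g\in Y(\A_f)$. Consider the open set
\[
\G=\{h\in K: h\tau\in M(\Q)\,K\,Y(\Q)\}.
\]
If $\gamma\in\Delta$ and $\gamma\kappa\in\G$, then $\gamma g=\mu\kappa'\sigma$ with $\mu\in M(\Q)$, $\sigma\in Y(\Q)$, and necessarily $\kappa'\in\Delta$. So $\gamma x_1=\mu\kappa'y_0$ is good.

We claim $\G$ has full Haar measure in $K$. For $h\in K$ and $p\notin S$, let $\eta_p$ be the $F$-component of $h_py_0$. By (S2), for random $h$ the reduction of $h_py_0$ modulo $p$ is uniformly distributed among the vectors of norm $-\nu$. Since $k\geq3$, each residue is the norm of $p^{k-1}(1+O(1/p))$ vectors in $V_p/pV_p$. So the probability that $-Q(\eta_p)\det F_p$ is a nonzero square modulo $p$ tends to $1/2$. These events are independent, so for almost every $h$ one of them occurs.

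Fix such an $h$ and $p$. The orthogonal complement of $\eta_p$ in $F\otimes\Q_p$ is a hyperbolic plane. Its spin group contains an element $t\in M(\Q_p)$ whose powers tend to infinity. Since $t$ fixes $h_py_0$, the element $t'=h_p^{-1}th_p$ is in $Y(\Q_p)$. By strong approximation, $M(\Q_p)$ acts ergodically on the compact space $M(\Q)\backslash M(\A_f)$, and $Y(\Q_p)$ acts ergodically on $Y(\A_f)/Y(\Q)$. Both groups are simply connected and absolutely almost simple, so by the Howe--Moore theorem, $t$ and $t'$ are mixing. Their joint action on the product is therefore ergodic. Hence for almost every $(\kappa_1,\kappa_2)\in K_M\times K_Y$, there is a $j$ with
\[
\kappa_1t^j\in M(\Q)K_M\qquad\hbox{and}\qquad(t')^{-j}\kappa_2\tau\in K_YY(\Q).
\]
Since $\kappa_1h\kappa_2\tau=\kappa_1t^j\cdot h\cdot(t')^{-j}\kappa_2\tau$, we get $\kappa_1h\kappa_2\in\G$. The claim follows from Fubini's theorem and the invariance of Haar measure.

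Let $\epsilon>0$. Since $\G$ is open and has full measure, it contains all but a proportion $\epsilon$ of the cosets of some open normal subgroup $K'$ of $K$. By strong approximation, $\Delta$ maps onto $K/K'$. So the $\gamma$ for which $\gamma x_1$ is not good lie in a proportion at most $\epsilon$ of the cosets of $\Delta\cap K'$ in $\Delta$. By the lattice point theorem for $\mathbb H^N$ (see \cite{DRS93}), the number of $\gamma\in\Delta$ with $|\gamma x_1|\leq T$ is asymptotic to a constant times $T^{N-1}=T^{k+1}$, and each coset has an asymptotically equal share. Now let $\epsilon\to0$.
\end{proof}

Let $r(b)$ be the number of $x\in X$ with $V$-component $\beta(b)$. To estimate it, we need two classical results. The first combines Siegel's formula with the bounds of Iwaniec and Duke (see \cite{DSP90}, and \cite{Shi04} for Siegel's formula for cosets). Fix a coset of a lattice in $F$ whose completion is $F_p$ at each $p\notin S$. For $d$ outside finitely many square classes, and with bounded valuations at the primes in $S$, the number of vectors of norm $d$ in the coset is
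\begin{equation}\label{eDuke}
c_0\sqrt d\,\prod_p\sigma_p(d)+O(d^{1/2-\theta}).
\end{equation}
Here $c_0$ and $\theta$ are positive constants, and the $\sigma_p$ are the local densities. The second is that $L(1,\chi_{-n})$ has a continuous limiting distribution as $-n$ runs through the negative discriminants \cite{CE51, Ell70}. In particular, the upper density of those with $L(1,\chi_{-n})<\epsilon$ tends to $0$ with $\epsilon$.

\begin{lemma}\label{lmany}
For every $\epsilon>0$ there is an $\epsilon'>0$ such that, for large $T$, we have $r(b)\geq\epsilon'T$ for all but $O(\sqrt\epsilon\,T^k)$ integer points $b\in\Omega\cap\C'$ with $|b|\leq T$.
\end{lemma}

\begin{proof}
For $p\in S$, the orbit $K_py_0$ is compact and open in the quadric $Q=-\nu$. For $p\notin S$, it contains every integral vector of that norm. So there is an integer $q$, supported on $S$ and independent of $b$, with the following property for large $b$: If $\eta\in F$ has norm $d(b)$ and is congruent modulo $q(F\cap\Lambda)\otimes\widehat\Z$ to the $\hat\eta$ of (\ref{elocal}), then $\beta(b)+\eta\in X$. Since $C$ is compact, these congruences define only finitely many cosets of $q(F\cap\Lambda)$. We apply (\ref{eDuke}) to them.

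For $p\in S$, the coset contains the solution $\hat\eta_p$, which is bounded away from $0$. So $\sigma_p\gg1$ by Hensel's lemma. Fix an $S$-unit $a$ in the square class of $\det F$ such that $n(b)=a\,d(b)$ always lies in $4\Z$, and write $n=n(b)$. For $p\notin S$, counting the primitive solutions gives $\sigma_p=1+\chi_{-n}(p)/p$ if $p\nmid n$, and $\sigma_p\geq1-p^{-2}$ if $p\mid n$. Thus $\prod\sigma_p\gg L(1,\chi_{-n})$.

The values $n(b)$ are $O(T^2)$. Discard those with $|n|<\epsilon T^2$, those in the excluded square classes, those divisible by a high power of a prime in $S$, and those with $L(1,\chi_{-n})$ small. With thresholds depending on $\epsilon$, we discard $O(\epsilon T^2)$ values, and $r(b)\geq\epsilon'T$ for the rest. The equation $n(b)=n(b')$ says $Q(\beta)-Q(\beta')=0$. This is a nondegenerate quadratic form in $2k\geq6$ variables, so it has $O(T^{2k-2})$ zeros of size $O(T)$ in a fixed lattice. By the Cauchy--Schwarz inequality, the discarded values come from $O(\sqrt\epsilon\,T^k)$ tuples $b$.
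\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(c)]
Let $k=N-2$. If $b\in\Omega\cap\C'$ is not in $\B_k$ and $|b|\leq T$, then the $r(b)$ vectors above it have size $O(T)$ and none is good. By Lemmas \ref{lgood} and \ref{lmany}, there are $O(\sqrt\epsilon\,T^k)+o(T^{k+1})/\epsilon'T$ such $b$. Since $\epsilon$ is arbitrary, there are $o(T^k)$.

The $\hat b$ excluded in Lemma \ref{llocal} lie in a closed null subset of $\widehat\Z^k$, and hence in a finite union of residue classes of arbitrarily small density. The rest of $\widehat\B$ is compact, so is covered by finitely many $\Omega$. Thus only $o(T^k)$ admissible tuples in $\C'$ are missing. For $k\leq N-3$, the same conclusion follows from (b).

By Lemma \ref{lshadow}, the shadows cover almost all of the convex cone $\PP_k$. So finitely many closed round cones $\C'$ cover all but an arbitrarily small proportion of it, and the first assertion follows. For the second, note that $\widehat\B$ contains each $\Omega$, since $\Delta$ is dense in $K$. Such an $\Omega$ exists, since by Zariski density $Q^*$ does not vanish on $\B_k$. So an entire residue class is admissible.
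\end{proof}

\begin{remark}
After Section \ref{sreal}, we used little about the packing. We needed that $\Gamma$ is Zariski dense, that it contains a congruence subgroup of the stabilizer of $u$, and that $e_1,\dots,e_k$ span a space of signature $(k-1,1)$ that does not contain $u$. Inside the shadow $\C(u)$, the conclusions of (b) and (c) therefore hold for the orbit of any such $k$ hyperspheres in any integral Kleinian packing \cite{KK23} that has such a $u$.
\end{remark}

\section{Larger $k$ (an aside)}\label{saside}

Suppose the packing is bounded and $k\geq N$. The sum of the $N$-th powers of the radii converges, so only $o(T^N)$ hyperspheres have curvature at most $T$. A hypersphere is tangent to boundedly many that are at least as large, so a $k$-tuple of mutually tangent hyperspheres is determined, up to boundedly many choices, by its smallest member. Hence $\B_k$ has $o(T^N)$ elements with $|b|\leq T$, and has density zero.

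When $k=N-1\geq3$, the space $F$ of Section \ref{slocal} is binary. An orbit $\Delta y$ with $y\odot u\neq0$ has $\gg T^{N-1}$ points of size at most $T$, and by the divisor bound, $O(T^\epsilon)$ of them have a given image under $B$. So $\B_{N-1}$ has $\gg T^{N-1-\epsilon}$ elements with $|b|\leq T$. We do not know whether it has positive density.

\end{document}
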